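\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,stmaryrd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\newcommand{\z}{^{(0)}}
\newcommand{\inv}{^{-1}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\tw}[1]{\llbracket #1\rrbracket}

\begin{document}

\title[The Weyl groupoid and twist of a dynamical Cartan subalgebra]{A short computation of the Weyl groupoid and twist of a dynamical Cartan subalgebra}
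\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a clopen normal subgroupoid $\cS$ of an \'etale groupoid $\cG$ gives a Cartan subalgebra $C^*_r(\cS,c)$ of $C^*_r(\cG,c)$, with spectrum $\fB$. Duwenig, Gillaspy and Norton proved that the Weyl groupoid of this pair is $(\cG/\cS)\ltimes\fB$, and that a continuous section of $\cG\to\cG/\cS$ presents the Weyl twist by an explicit $2$-cocycle. We give a short, elementary proof of both theorems under the original hypotheses. It rests on one test: normalizers $m$ and $n$ have the same germ at $x$ exactly when the conditional expectation of $m^*n$ is nonzero at $x$, and the phase of this number compares them in the twist.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Gelfand duality recovers a space from a commutative $C^*$-algebra. The theory of Kumjian \cite{Kum86} and Renault \cite{Ren08} does the same for a $C^*$-algebra $A$ with a Cartan subalgebra $B$, except that the space becomes a groupoid $\cG_{(A,B)}$ carrying a twist $\Sigma_{(A,B)}$. These objects, the \emph{Weyl groupoid} and the \emph{Weyl twist}, are built from all the normalizers of $B$, so it takes work to recognize them even when $A$ and $B$ are given concretely.

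A natural case is $A=C^*_r(\cG,c)$ and $B=C^*_r(\cS,c)$, where $c$ is a $2$-cocycle on an \'etale groupoid $\cG$ and $\cS$ is a normal bundle of Abelian subgroups. Duwenig, Gillaspy, Norton, Reznikoff and Wright \cite{DGNRW20} found conditions which make such a pair Cartan, and a characterization is now available \cite{DWZ24}. Duwenig, Gillaspy and Norton computed the Weyl construction for these pairs in \cite{DGN22}. By their Theorem~4.7, the Weyl groupoid is
\[
(\cG/\cS)\ltimes\fB,
\]
where $\fB$ is the space of projective characters of the fibers of $\cS$. By their Proposition~5.1 and Theorem~6.1, each section $\fs$ of $\cG\to\cG/\cS$ determines a $2$-cocycle $C^\fs$ which describes the Weyl twist algebraically, and also topologically if $\fs$ is continuous. (We number the results of \cite{DGN22} as in the preprint of October 2020.)

Two lines of related work reach more general settings. Ionescu, Kumjian, Renault, Sims and Williams \cite{IKRSW21a,IKRSW21b} and Renault \cite{Ren20} rewrite the algebra of a groupoid extension as the twisted algebra of an action groupoid. Together with the reconstruction theorem of \cite{Ren08}, such isomorphisms offer an indirect approach to the Weyl groupoid, by way of groupoid crossed products and the disintegration of representations. Duwenig \cite{Duw25}, starting from the description of germs in \cite{DGN22}, extends the computation of the Weyl groupoid and twist to arbitrary twists over $\cG$.

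In this paper we give a short proof of the results of \cite{DGN22} just quoted, with the same hypotheses and the same maps. They appear below as Theorem~\ref{thm:groupoid}, Proposition~\ref{prop:cocycle} and Theorem~\ref{thm:twist}. Let $\Phi\colon A\to B$ be the conditional expectation. Proposition~\ref{prop:test} says that the number
\[
x\bigl(\Phi(m^*n)\bigr)
\]
is nonzero if and only if the normalizers $m,n$ have the same germ at $x\in\widehat B$, and that its phase is then their ratio in the twist. For functions supported on bisections, this number is a sum with at most one term. That makes the map from $(\cG/\cS)\ltimes\fB$ to the Weyl groupoid well defined and injective in a single step. The map is surjective because a nonzero bounded functional cannot vanish on a densely spanning set, which replaces the appeal to \cite[Proposition~4.1]{DGNRW20}. The cocycle identity for $C^\fs$, whose verification occupies much of Section~5 and the appendix of \cite{DGN22}, becomes associativity in the Weyl twist. Both isomorphisms are identity maps in suitable charts, which settles the topology. Finally, we find $\widehat B$ from Plancherel's theorem, without groupoid amenability or the theory of $C_0(X)$-algebras.

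The ingredients have precedents. The expression $x(\Phi(m^*n))$ is the one Kumjian and Renault use to turn elements of $A$ into functions on the twist (see \cite[Lemma~5.3]{Ren08}), and it underlies the description of twists by linear functionals due to Donsig and Pitts \cite{DP08,Pit21}. Parts of Proposition~\ref{prop:test} also appear in \cite[Proposition~2.3, Lemma~4.4 and Proposition~6.3]{DGN22}. We therefore regard its statement as known in substance. Our contribution is to prove it directly at the outset and to derive the whole computation from it. Describing the action on $\fB$ by conjugation in a central extension follows \cite{Ren20,Duw25}, and obtaining a cocycle from a section of an extension is classical \cite[Proposition~I.1.14]{Ren80}.

Section~\ref{sec:prelim} reviews the Weyl construction and proves Proposition~\ref{prop:test}. Section~\ref{sec:spectrum} describes $\widehat B$. We identify the Weyl groupoid in Section~\ref{sec:groupoid}, the cocycle in Section~\ref{sec:cocycle}, and the twist in Section~\ref{sec:twist}.

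\section{Preliminaries on twisted groupoids and the Weyl construction}\label{sec:prelim}

A \emph{$2$-cocycle} on a groupoid $\cG$ is a map $c\colon\cG^{(2)}\to\TT$ satisfying $c(\gamma,\eta)c(\gamma\eta,\zeta)=c(\gamma,\eta\zeta)c(\eta,\zeta)$. It defines a groupoid $\cG\times_c\TT$, which is the space $\cG\times\TT$ with the product
\[
(\gamma,\lambda)(\eta,\mu)=(\gamma\eta,c(\gamma,\eta)\lambda\mu).
\]
We call $c$ \emph{normalized} if it equals $1$ whenever one of its arguments is a unit. In that case $c(\gamma,\gamma\inv)=c(\gamma\inv,\gamma)$ and $(\gamma,\lambda)\inv=(\gamma\inv,\overline{\lambda c(\gamma,\gamma\inv)})$.

Let $\cG$ be locally compact, Hausdorff and \'etale, with range and source maps $r,s$, and let $c$ be continuous and normalized. The $*$-algebra $C_c(\cG,c)$ is $C_c(\cG)$ with
\[
fg(\gamma)=\sum_{\eta\zeta=\gamma}f(\eta)g(\zeta)c(\eta,\zeta),
\qquad
f^*(\gamma)=\overline{f(\gamma\inv)c(\gamma,\gamma\inv)}.
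\]
For each unit $u$, left convolution gives a representation $\pi_u$ on $\ell^2(\cG_u)$, where $\cG_u=s\inv(u)$. The completion in the norm $\sup_u\|\pi_u(f)\|$ is $C^*_r(\cG,c)$.

Write $\supp'(f)=\{\gamma:f(\gamma)\ne0\}$, and let $N$ be the set of $f\in C_c(\cG,c)$ for which $\supp'(f)$ is a bisection, that is, a set on which $r$ and $s$ are injective. By partitions of unity, $N$ spans $C_c(\cG,c)$. For $f,g\in N$ each convolution sum has at most one nonzero term. Hence $fg$ and $f^*$ belong to $N$, with open supports $\supp'(f)\supp'(g)$ and $\supp'(f)\inv$.

\begin{defn}
A function $f\in N$ \emph{passes through} $(\gamma,\lambda)\in\cG\times_c\TT$ if $f(\gamma)=\lambda$.
\end{defn}

Comparing the operations in $C_c(\cG,c)$ with those in $\cG\times_c\TT$ gives the following rule, which will replace all computations with convolutions:
\begin{equation}\label{eq:pass}
\begin{gathered}
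\text{if $f$ passes through $e$ and $g$ through $e'$, then $f^*$ passes through $e\inv$,}\\
\text{and $fg$ passes through $ee'$ whenever $ee'$ is defined.}
\end{gathered}
\end{equation}

We turn to the Weyl construction, following \cite[Sections~3--5]{Ren08}. Let $A$ be a separable $C^*$-algebra. A maximal Abelian $C^*$-subalgebra $B$ is \emph{Cartan} if it contains an approximate identity for $A$, is the range of a faithful conditional expectation $\Phi\colon A\to B$, and has normalizer
\[
N(B)=\{n\in A:n^*Bn\subseteq B,\ nBn^*\subseteq B\}
\]
generating $A$. For $n\in N(B)$ we have $n^*n,nn^*\in B$, and we put $\dom(n)=\{x\in\widehat B:x(n^*n)>0\}$. By \cite[1.6 and 1.7]{Kum86}, there is a unique homeomorphism $\alpha_n\colon\dom(n)\to\dom(n^*)$ such that
\begin{equation}\label{eq:alpha}
x(n^*bn)=\alpha_n(x)(b)\,x(n^*n)\qquad(b\in B,\ x\in\dom(n)),
\end{equation}
and $\alpha_{mn}=\alpha_m\circ\alpha_n$ and $\alpha_{n^*}=\alpha_n\inv$ as partial maps.

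The Weyl groupoid $\cG_{(A,B)}$ and the Weyl twist $\Sigma_{(A,B)}$ consist of classes $[n,x]$ and $\tw{n,x}$, respectively, of pairs with $n\in N(B)$ and $x\in\dom(n)$. Only pairs with the same $x$ are identified, and
\begin{align*}
[n,x]=[m,x]&\iff\alpha_n=\alpha_m\text{ on a neighborhood of }x,\\
\tw{n,x}=\tw{m,x}&\iff nb=mb'\text{ for some }b,b'\in B\text{ with }x(b),x(b')>0.
\end{align*}
Both classes have source $x$ and range $\alpha_n(x)$; in \cite{DGN22} the range is recorded as an additional entry. The product is $[m,\alpha_n(x)][n,x]=[mn,x]$, and likewise in the twist. The circle acts by $\lambda\tw{n,x}=\tw{\lambda n,x}$. Multiplying $n$ by a nonzero scalar does not change $[n,x]$, and multiplying it by a positive scalar does not change $\tw{n,x}$. The topologies are those for which the \emph{charts}
\begin{equation}\label{eq:charts}
\dom(n)\ni x\longmapsto[n,x],
\qquad
\dom(n)\times\TT\ni(x,\lambda)\longmapsto\tw{\lambda n,x}
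\end{equation}
are homeomorphisms onto open sets \cite[Section~3 and Lemma~4.16]{Ren08}.

For $x\in\widehat B$, let $\omega_x$ be the state $x\circ\Phi$ of $A$. Since $\Phi$ is a $B$-bimodule map, $\omega_x(bv)=\omega_x(vb)=x(b)\,\omega_x(v)$ for $v\in A$ and $b\in B$.

\begin{prop}\label{prop:test}
Let $m,n\in N(B)$ and $x\in\widehat B$, and put $z=\omega_x(m^*n)$. Then
\[
z\neq0\iff x\in\dom(m)\cap\dom(n)\ \text{ and }\ [m,x]=[n,x].
\]
When this holds, $\tw{n,x}=\frac{z}{|z|}\tw{m,x}$.
\end{prop}

\begin{proof}
Put $v=m^*n$. As $\alpha_v=\alpha_m\inv\circ\alpha_n$, the condition on the right says that $\alpha_v$ is defined and equal to the identity near $x$. We will twice use the identity
\begin{equation}\label{eq:swap}
b\,w\,(w^*w)=w\,(w^*bw)\qquad(b\in B,\ w\in N(B)),
\end{equation}
which holds because $b$ commutes with $ww^*\in B$.

Suppose $z\ne0$. The set $U=\{y\in\widehat B:\omega_y(v)\ne0\}$ is an open neighborhood of $x$. It lies in $\dom(v)$, since $|\omega_y(v)|^2\le y(v^*v)$. For $y\in U$, applying $\omega_y$ to \eqref{eq:swap} with $w=v$ gives
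\[
y(b)\,\omega_y(v)\,y(v^*v)=\omega_y(v)\,\alpha_v(y)(b)\,y(v^*v)\qquad(b\in B).
\]
Hence $\alpha_v(y)=y$.

Conversely, suppose that $\alpha_v$ is the identity on an open set $U$ with $x\in U\subseteq\dom(v)$. Choose $k\in B\cong C_0(\widehat B)$ vanishing off $U$ with $x(k)=1$, and put $d=vk$. For $b\in B$ we have $d^*bd=b\,d^*d$, since the two sides agree on $U$ by \eqref{eq:alpha} and vanish elsewhere. Each of the four products on the right of
\[
(bd-db)^*(bd-db)=d^*b^*bd-(d^*b^*d)b-b^*(d^*bd)+b^*(d^*d)b
\]
therefore equals $b^*b\,d^*d$, and so $bd=db$. Since $B$ is maximal Abelian, $d\in B$. Thus $z=\omega_x(vk)=x(d)$, and $|z|^2=x(d^*d)=x(v^*v)>0$.

Finally, \eqref{eq:swap} with $w=n$ and $b=mm^*$ reads $mv\,n^*n=n\,v^*v$. Multiplying on the right by $k$ and writing $\lambda=z/|z|$, we get
\[
(\lambda m)\,(\overline\lambda\,d\,n^*n)=n\,(v^*v\,k).
\]
The second factor on each side belongs to $B$ and is strictly positive at $x$, so $\tw{\lambda m,x}=\tw{n,x}$.
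\end{proof}

\begin{rmk}\label{rmk:fibers}
In particular, the fibers of the projection $\tw{n,x}\mapsto[n,x]$ are the $\TT$-orbits. The action of $\TT$ is free: if $\lambda nb=nb'$ with $x(b),x(b')>0$, then multiplying by $n^*$ and applying $x$ shows that $\lambda>0$. Both facts are part of Renault's statement that $\Sigma_{(A,B)}$ is a twist.
\end{rmk}

\section{The spectrum of a twisted Abelian group bundle}\label{sec:spectrum}

Let $\cS$ be a locally compact Hausdorff \'etale groupoid with $r=s$ whose fibers $\cS_u$ are Abelian groups. Let $c$ be a continuous normalized $2$-cocycle on $\cS$ which is symmetric, meaning that $c(a,a')=c(a',a)$. Then $B=C^*_r(\cS,c)$ is commutative.

\begin{defn}
For $u\in\cS\z$, let $\fB_u$ be the set of maps $\chi\colon\cS_u\to\TT$ satisfying $\chi(a)\chi(a')=c(a,a')\chi(aa')$. Put $\fB=\bigsqcup_u\fB_u$, and write $\rho(\chi)=u$ for $\chi\in\fB_u$.
\end{defn}

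\begin{prop}[cf.\ {\cite[Section~3]{DGN22}}]\label{prop:spectrum}
The formula
\[
\phi_\chi(f)=\sum_{a\in\cS_{\rho(\chi)}}\chi(a)f(a)\qquad(f\in C_c(\cS,c))
\]
determines a bijection $\phi\colon\fB\to\widehat B$. A net $\phi_{\chi_i}$ converges to $\phi_\chi$ if and only if
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\rho(\chi_i)\to\rho(\chi)$, and
\item $\chi_i(a_i)\to\chi(a)$ whenever $a_i\in\cS_{\rho(\chi_i)}$ converge to $a\in\cS_{\rho(\chi)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Restriction is a surjective $*$-homomorphism $R_u\colon C_c(\cS,c)\to C_c(\cS_u,c)$. Its target has a basis of unitaries $\delta_a$ with $\delta_a\delta_{a'}=c(a,a')\delta_{aa'}$. So $\fB_u$ may be viewed as the set of nonzero $*$-homomorphisms $C_c(\cS_u,c)\to\mathbb C$, and then $\phi_\chi=\chi\circ R_u$.

Multiplication by $\chi\in\fB_u$ is a unitary on $\ell^2(\cS_u)$ which conjugates $\pi_u(f)$ to untwisted convolution by the function $a\mapsto\chi(a)f(a)$. By Plancherel's theorem, $\|\pi_u(f)\|$ is the supremum norm of the Fourier transform of this function. Its value at the trivial character is $\phi_\chi(f)$. Hence $|\phi_\chi(f)|\le\|f\|$, and $\phi_\chi$ extends to an element of $\widehat B$.

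Now let $x\in\widehat B$. As $C_0(\cS\z)B$ is dense in $B$, the restriction of $x$ to $C_0(\cS\z)$ is nonzero, so it is evaluation at a unique unit $u$. For $f\in C_c(\cS,c)$, the function $F(v)=\sum_{a\in\cS_v}|f(a)|$ dominates $\|\pi_v(f)\|$, and it is continuous because $\cS$ is \'etale. Suppose that $R_uf=0$, so that $F(u)=0$. Given $\epsilon>0$, choose $h\in C_c(\cS\z)$ supported in $\{F<\epsilon\}$ with $0\le h\le1=h(u)$. Then
\[
|x(f)|=|x(hf)|\le\|hf\|\le\sup_v h(v)F(v)\le\epsilon .
\]
Thus $x$ factors, uniquely, through the surjection $R_u$. This proves that $x=\phi_\chi$ for exactly one $\chi\in\fB$.

If $\phi_{\chi_i}\to\phi_\chi$, then testing on $C_c(\cS\z)$ gives (1), and testing on a function which is supported in a bisection and equals $1$ near $a$ gives (2). Conversely, assume (1) and (2). It is enough to test convergence on functions $f$ for which $\supp'(f)$ is a bisection. If this bisection contains a point $a\in\cS_{\rho(\chi)}$, then it eventually contains points $a_i\in\cS_{\rho(\chi_i)}$, these converge to $a$, and
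$\phi_{\chi_i}(f)=\chi_i(a_i)f(a_i)\to\chi(a)f(a)=\phi_\chi(f)$.
Otherwise $\phi_\chi(f)=0$ and $|\phi_{\chi_i}(f)|\le F(\rho(\chi_i))\to F(\rho(\chi))=0$.
\end{proof}

We give $\fB$ the topology which makes $\phi$ a homeomorphism.

\section{Identifying the Weyl groupoid}\label{sec:groupoid}

From now on we work under the hypotheses of \cite[Section~4]{DGN22}:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\cG$ is an \'etale groupoid which is locally compact, Hausdorff and second countable, and $c$ is a continuous normalized $2$-cocycle on it;
\item $\cS$ is a clopen subgroupoid containing $\cG\z$, it is a bundle of Abelian groups, and the restriction of $c$ to $\cS$ is symmetric;
\item $\cS$ is normal, that is, $\gamma\inv\cS_{r(\gamma)}\gamma=\cS_{s(\gamma)}$ for all $\gamma\in\cG$;
\item the subalgebra $B=C^*_r(\cS,c)$ of $A=C^*_r(\cG,c)$ is maximal Abelian.
\end{enumerate}
Here $B$ embeds in $A$ through extension by zero, and restriction of functions from $\cG$ to $\cS$ extends to a faithful conditional expectation $\Phi\colon A\to B$ (see \cite[Proposition~3.13]{DGNRW20} and \cite[Lemma~3.4]{BEFPR21}). Since $V\inv\cS V\subseteq\cS$ for every bisection $V$, we have $N\subseteq N(B)$. Moreover, $C_0(\cG\z)\subseteq B$ contains an approximate identity for $A$, so $B$ is Cartan in $A$.

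Let $q\colon\gamma\mapsto\dot\gamma$ be the quotient map onto $\cQ=\cG/\cS$, which carries the quotient topology. Thus $\dot\gamma=\dot\eta$ exactly when $\eta\inv\gamma$ is defined and lies in $\cS$. The map $q$ is open, because $q\inv(q(V))=V\cS$ and products of open sets in an \'etale groupoid are open.

To describe the action of $\cQ$ on $\fB$, put $\cE=\cG\times_c\TT$. By (b), each $\cT_u=\cS_u\times\TT$ is an Abelian subgroup of $\cE$. Setting $\chi(a,\lambda)=\lambda\chi(a)$ identifies $\fB_u$ with the homomorphisms $\cT_u\to\TT$ which send $(u,\lambda)$ to $\lambda$. For $e=(\gamma,\mu)\in\cE$, the map $t\mapsto e\inv te$ is an isomorphism $\cT_{r(\gamma)}\to\cT_{s(\gamma)}$ which sends $(r(\gamma),\lambda)$ to $(s(\gamma),\lambda)$. It depends only on $\dot\gamma$, since $\cT_{s(\gamma)}$ is Abelian. Therefore
\[
\tilde\alpha_{\dot\gamma}(\chi)(t)=\chi(e\inv te)\qquad(\chi\in\fB_{s(\gamma)},\ t\in\cT_{r(\gamma)})
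\]
defines an action of $\cQ$ on $\fB$. With $e=(\gamma,1)$ and $t=(a,1)$, this becomes the formula of \cite[Proposition~4.2]{DGN22}:
\[
\tilde\alpha_{\dot\gamma}(\chi)(a)=\overline{c(\gamma,\gamma\inv)}\,c(\gamma\inv,a)\,c(\gamma\inv a,\gamma)\,\chi(\gamma\inv a\gamma).
\]
The action groupoid $\cQ\ltimes\fB$ is the subspace $\{(\dot\gamma,\chi):s(\gamma)=\rho(\chi)\}$ of $\cQ\times\fB$, with the product $(\dot\eta,\tilde\alpha_{\dot\gamma}(\chi))(\dot\gamma,\chi)=(\dot\eta\dot\gamma,\chi)$.

We abbreviate $\phi_\chi\circ\Phi$ to $\omega_\chi$. For $f\in N$ and $\chi\in\fB_u$, the sum $\omega_\chi(f)=\sum_{a\in\cS_u}\chi(a)f(a)$ has at most one nonzero term. Hence
\begin{gather}
\omega_\chi(f)\ne0\iff\supp'(f)\text{ meets }\cS_u,\label{eq:nonzero}\\
\omega_\chi(f)=\chi(t)\quad\text{if $f$ passes through }t\in\cT_u.\label{eq:value}
\end{gather}

\begin{lemma}\label{lem:action}
Let $f\in N$ and $\chi\in\fB_u$. Then $\phi_\chi\in\dom(f)$ if and only if $f(\gamma)\neq0$ for some $\gamma\in\cG_u$, and in that case $\alpha_f(\phi_\chi)=\phi_{\tilde\alpha_{\dot\gamma}(\chi)}$.
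\end{lemma}

\begin{proof}
The first claim is \eqref{eq:nonzero} applied to $f^*f$, whose open support is $s(\supp'(f))$. For the second, rescale $f$ so that it passes through $e=(\gamma,1)$; then $\phi_\chi(f^*f)=1$. Write $\alpha_f(\phi_\chi)=\phi_{\chi'}$. If $g\in N\cap C_c(\cS,c)$ passes through $t\in\cT_{r(\gamma)}$, then \eqref{eq:alpha}, \eqref{eq:pass} and \eqref{eq:value} give
\[
\phi_{\chi'}(g)=\omega_\chi(f^*gf)=\chi(e\inv te).
\]
In particular, $g(\rho(\chi'))=1$ for every $g\in C_c(\cG\z)$ with $g(r(\gamma))=1$, so $\rho(\chi')=r(\gamma)$. For general $t$, the left-hand side is then $\chi'(t)$ by \eqref{eq:value}.
\end{proof}

\begin{thm}[{\cite[Theorem~4.7]{DGN22}}]\label{thm:groupoid}
The action $\tilde\alpha$ is continuous. For $(\dot\gamma,\chi)\in\cQ\ltimes\fB$ and $f\in N$ with $\dot\gamma\in q(\supp'(f))$, the germ
\[
\varphi(\dot\gamma,\chi)=[f,\phi_\chi]
\]
is independent of $f$, and $\varphi\colon\cQ\ltimes\fB\to\cG_{(A,B)}$ is an isomorphism of topological groupoids.
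\end{thm}

\begin{proof}
\emph{The map is well defined and injective.} Let $\chi\in\fB_u$, and let $f,g\in N$ be nonzero at $\gamma,\eta\in\cG_u$, respectively. An element of $\supp'(g^*f)=\supp'(g)\inv\supp'(f)$ with range and source $u$ can only be $\eta\inv\gamma$. So Proposition~\ref{prop:test} and \eqref{eq:nonzero} give
\[
[f,\phi_\chi]=[g,\phi_\chi]\iff\omega_\chi(g^*f)\ne0\iff\dot\gamma=\dot\eta .
\]
Since the source of $[f,\phi_\chi]$ determines $\chi$, both claims follow.

\emph{It is surjective.} By Proposition~\ref{prop:spectrum}, every germ has the form $[n,\phi_\chi]$. The bounded conjugate-linear functional $v\mapsto\omega_\chi(v^*n)$ on $A$ is nonzero at $v=n$. As $N$ spans a dense subspace, it is nonzero at some $f\in N$. By Proposition~\ref{prop:test}, $\phi_\chi\in\dom(f)$ and $[n,\phi_\chi]=[f,\phi_\chi]$. This germ is in the image of $\varphi$ by Lemma~\ref{lem:action}.

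\emph{It is multiplicative.} By Lemma~\ref{lem:action}, two elements of $\cQ\ltimes\fB$ are composable exactly when their images are. If $g,f\in N$ are nonzero at composable elements $\eta,\gamma$, then $gf\in N$ is nonzero at $\eta\gamma$. Thus
\[
\varphi(\dot\eta,\tilde\alpha_{\dot\gamma}(\chi))\,\varphi(\dot\gamma,\chi)=[gf,\phi_\chi]=\varphi(\dot\eta\dot\gamma,\chi).
\]

\emph{It is a homeomorphism.} For $f\in N$ with open support $V$, let $W_f$ be the set of $(\dot\gamma,\chi)\in\cQ\ltimes\fB$ with $\dot\gamma\in q(V)$. These sets form an open cover of $\cQ\ltimes\fB$. The map
\[
\kappa_f\colon W_f\to\dom(f),\qquad\kappa_f(\dot\gamma,\chi)=\phi_\chi,
\]
is a homeomorphism, with inverse $\phi_\chi\mapsto\bigl(q((s|_V)\inv(\rho(\chi))),\chi\bigr)$. On $W_f$, the map $\varphi$ is $\kappa_f$ followed by the chart $x\mapsto[f,x]$ of \eqref{eq:charts}. Hence $\varphi$ is a bijective local homeomorphism. Finally, the action map equals $\phi\inv\circ\alpha_f\circ\kappa_f$ on $W_f$, so it is continuous.
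\end{proof}

\section{The cocycle determined by a section}\label{sec:cocycle}

Let $\fs\colon\cQ\to\cG$ be any section of $q$. For each $\dot\gamma\in\cQ$, pick $f_{\dot\gamma}\in N$ with $f_{\dot\gamma}(\fs(\dot\gamma))>0$, and define a lift of $\varphi$ to the Weyl twist by
\[
\sigma\colon\cQ\ltimes\fB\to\Sigma_{(A,B)},\qquad\sigma(\dot\gamma,\chi)=\tw{f_{\dot\gamma},\phi_\chi}.
\]
For a composable pair $h_1=(\dot\gamma_1,\tilde\alpha_{\dot\gamma_2}(\chi))$ and $h_2=(\dot\gamma_2,\chi)$, put
\[
C^\fs(h_1,h_2)=\frac{\omega_\chi(f_{\dot\gamma_1\dot\gamma_2}^*f_{\dot\gamma_1}f_{\dot\gamma_2})}{\bigl|\omega_\chi(f_{\dot\gamma_1\dot\gamma_2}^*f_{\dot\gamma_1}f_{\dot\gamma_2})\bigr|}.
\]

\begin{prop}[cf.\ {\cite[Proposition~5.1]{DGN22}}]\label{prop:cocycle}
The function $C^\fs$ is well defined, and neither $\sigma$ nor $C^\fs$ depends on the functions $f_{\dot\gamma}$. Writing $\gamma_i=\fs(\dot\gamma_i)$, $\gamma_{12}=\fs(\dot\gamma_1\dot\gamma_2)$ and $a=\gamma_{12}\inv\gamma_1\gamma_2\in\cS_{\rho(\chi)}$, we have
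\begin{align}
C^\fs(h_1,h_2)&=c(\gamma_1,\gamma_2)\,\overline{c(\gamma_{12},a)}\,\chi(a),\label{eq:formula}\\
\sigma(h_1)\sigma(h_2)&=C^\fs(h_1,h_2)\,\sigma(h_1h_2).\label{eq:defect}
\end{align}
Moreover, $C^\fs$ is a $2$-cocycle on $\cQ\ltimes\fB$, and it is continuous whenever $\fs$ is.
\end{prop}

\begin{proof}
Positive scalars affect neither $\sigma$ nor $C^\fs$, so we may assume that $f_{\dot\gamma}$ passes through $(\fs(\dot\gamma),1)$. If $g\in N$ does too, then $g^*f_{\dot\gamma}$ passes through the identity of $\cT_{s(\gamma)}$. So $\omega_\chi(g^*f_{\dot\gamma})=1$ for $\chi\in\fB_{s(\gamma)}$, and $\tw{f_{\dot\gamma},\phi_\chi}=\tw{g,\phi_\chi}$ by Proposition~\ref{prop:test}. Thus $\sigma$ is independent of the choices.

By \eqref{eq:pass}, the function $f_{\dot\gamma_1\dot\gamma_2}^*f_{\dot\gamma_1}f_{\dot\gamma_2}$ passes through
\[
(\gamma_{12},1)\inv(\gamma_1,1)(\gamma_2,1)=\bigl(a,\ c(\gamma_1,\gamma_2)\,\overline{c(\gamma_{12},a)}\bigr).
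\]
Now \eqref{eq:value} shows that $C^\fs$ is well defined and given by \eqref{eq:formula}, in which the $f_{\dot\gamma}$ do not appear. If $\fs$ is continuous, then so is the right-hand side of \eqref{eq:formula}, by Proposition~\ref{prop:spectrum}(2).

Equation~\eqref{eq:defect} is Proposition~\ref{prop:test} with $m=f_{\dot\gamma_1\dot\gamma_2}$ and $n=f_{\dot\gamma_1}f_{\dot\gamma_2}$. Applying it to the two bracketings of $\sigma(h_1)\sigma(h_2)\sigma(h_3)$ yields
\[
C^\fs(h_1,h_2)\,C^\fs(h_1h_2,h_3)\,\sigma(h_1h_2h_3)=C^\fs(h_1,h_2h_3)\,C^\fs(h_2,h_3)\,\sigma(h_1h_2h_3).
\]
As $\TT$ acts freely, this is the cocycle identity.
\end{proof}

\section{Identifying the Weyl twist}\label{sec:twist}

We keep the notation of the previous section.

\begin{thm}[{\cite[Theorem~6.1]{DGN22}}]\label{thm:twist}
For every section $\fs$ of $q$, the map
\[
\psi_\fs\colon(\cQ\ltimes\fB)\times_{C^\fs}\TT\to\Sigma_{(A,B)},\qquad
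\psi_\fs(\dot\gamma,\chi,\lambda)=\tw{\lambda f_{\dot\gamma},\phi_\chi},
\]
is a $\TT$-equivariant groupoid isomorphism which covers $\varphi$ and is independent of the functions $f_{\dot\gamma}$. When $\fs$ is continuous, $\psi_\fs$ is also a homeomorphism.
\end{thm}

\begin{proof}
We have $\psi_\fs(h,\lambda)=\lambda\sigma(h)$, so $\psi_\fs$ is equivariant, covers $\varphi$, and is independent of the choices. It is bijective because $\varphi$ is bijective and each fiber of $\Sigma_{(A,B)}\to\cG_{(A,B)}$ is a free $\TT$-orbit (Remark~\ref{rmk:fibers}). It preserves and reflects composability because $\varphi$ does, and it is multiplicative by \eqref{eq:defect}.

Suppose that $\fs$ is continuous, and fix $\dot\gamma_0\in\cQ$. Choose $f\in N$ equal to $1$ on an open neighborhood $O$ of $\fs(\dot\gamma_0)$. This one function can serve as $f_{\dot\gamma}$ for every $\dot\gamma$ in the open neighborhood $\fs\inv(O)$ of $\dot\gamma_0$. On the open subset of $W_f\times\TT$ where $\dot\gamma\in\fs\inv(O)$, the map $\psi_\fs$ is therefore $\kappa_f\times\mathrm{id}_\TT$ followed by the chart $(x,\lambda)\mapsto\tw{\lambda f,x}$ of \eqref{eq:charts}. Hence $\psi_\fs$ is a bijective local homeomorphism.
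\end{proof}

So far we have not used Renault's reconstruction theorem \cite[Theorem~5.9]{Ren08}. It states that, for a Cartan pair $(A,B)$ with $A$ separable, $\cG_{(A,B)}$ is topologically principal and there is an isomorphism $A\cong C^*_r(\cG_{(A,B)},\Sigma_{(A,B)})$ carrying $B$ onto $C_0(\widehat B)$. Combining it with Theorems~\ref{thm:groupoid} and~\ref{thm:twist} gives the remaining conclusions of \cite{DGN22}.

\begin{cor}
The action of $\cG/\cS$ on $\fB$ is topologically free. If $q$ has a continuous section $\fs$, then there is an isomorphism
\[
C^*_r(\cG,c)\cong C^*_r\bigl(\cQ\ltimes\fB,\ (\cQ\ltimes\fB)\times_{C^\fs}\TT\bigr)
\]
which carries $C^*_r(\cS,c)$ onto $C_0(\fB)$.
\end{cor}

\end{document}
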